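\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Hodge similarities, traces, and Kuga--Satake varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

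\begin{abstract}
Varesco proved that a Hodge similarity between two hyperk\"ahler manifolds with algebraic Kuga--Satake correspondences becomes algebraic once it is followed by the Lefschetz isomorphism. We give a short proof of this theorem by direct computation. The trace of a product of two Kuga--Satake operators is both an intersection number on an abelian variety and a multiple of the Beauville--Bogomolov form, and this identity replaces the deformation argument of the original proof. By extending scalars, we then obtain the same conclusion for every Hodge morphism between the transcendental lattices.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Hodge similarities and the Hodge conjecture}
Let $X$ and $X'$ be projective hyperk\"ahler manifolds, with rational transcendental lattices $T(X)$ and $T(X')$. According to the Hodge conjecture, each Hodge morphism $T(X')\to T(X)$ should come from an algebraic cycle. For isometries of the Beauville--Bogomolov forms, this was shown by Buskin \cite{Bus19} and Huybrechts \cite{Huy19} for K3 surfaces, and by Markman \cite{Mar24} for manifolds of $\mathrm{K3}^{[n]}$-type.

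\smallskip
Varesco \cite{Var23} considered \textit{Hodge similarities}, which preserve the forms only up to a scalar. He related their algebraicity to the Kuga--Satake Hodge conjecture, recalled below as Conjecture \ref{conj KS}. Our first aim is to give a simpler proof of his main result \cite[Thm.\ 0.3, Thm.\ 4.5]{Var23}:

\begin{thm}[Varesco; Theorem \ref{thm similarities}]
\label{intro similarities}
Suppose that $X$ and $X'$ satisfy the Kuga--Satake Hodge conjecture. Let $h$ be an ample class on $X$, and put $2n\coloneqq\dim X$. If $\psi\colon T(X')\to T(X)$ is a Hodge similarity, then the map
\[
T(X')\longrightarrow H^{4n-2}(X,\Q),\qquad v\longmapsto h^{2n-2}\cup\psi(v),
\]
is algebraic.
\end{thm}

The dimensions and the deformation types of $X$ and $X'$ are arbitrary.

\subsection{Kuga--Satake varieties and traces}
Let $A$ be the Kuga--Satake variety of $X$, and let $\kappa\colon T(X)\to H^2(A^2,\Q)$ be the Kuga--Satake correspondence. The proof in \cite{Var23} goes from $X'$ to $A^2$ and then back to $X$. For the first half, it builds an isogeny of Kuga--Satake varieties and checks its compatibility with explicit polarizations \cite[Sec.\ 3]{Var23}. For the second half, it uses the transpose of $\kappa$, which introduces an unknown Hodge endomorphism of $T(X)$. This endomorphism is dealt with in \cite[Lem.\ 4.4]{Var23}, following Voisin \cite[Lem.\ 3.4]{Voi14}. It is non-zero by the Hodge--Riemann relations, and it is a scalar because the whole construction can be deformed to a Mumford--Tate general manifold.

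\smallskip
We keep this route, as well as Varesco's use of the isomorphism of even Clifford algebras defined by a similarity. The change is to regard $\kappa(v)$ as an operator on $H^1(A,\Q)$ throughout, and to \textit{swap the two factors of $A^2$} before returning to $X$. If $\tau$ is the swap, $N=\dim A$, and $v_0$ is the auxiliary vector in the definition of $\kappa$, then
\[
-\int_{A^2}\kappa(w)\cup\tau^*\kappa(v)\cup\Theta\;=\;\tr\bigl(\kappa(w)\kappa(v)\bigr)\;=\;2N\,q(v_0)\,q(v,w)
\]
for a product $\Theta$ of divisor classes. Each equality takes a few lines to check, and together they compute the map back to $X$. There is then no unknown endomorphism, so the positivity argument and the deformation argument both disappear. The formula is valid for every polarization of $A$, so there are no polarizations to compare either.

\smallskip
The second equality is a classical property of Clifford algebras. In the Kuga--Satake setting it is used, for example, by Madapusi Pera \cite[Sec.\ 1]{MP16} to project the endomorphisms of the Clifford algebra onto the quadratic space. For K3 surfaces, another way back from $A^2$ is given in the preprint \cite[Sec.\ 2]{OAI26}, by means of the Hodge--Riemann relations and the Cayley--Hamilton theorem. That argument iterates a self-correspondence of $H^2$, and in higher dimension it would call for an algebraic inverse of the Lefschetz isomorphism.

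\subsection{Arbitrary Hodge morphisms}
Similarities do not span all Hodge morphisms. For instance, if $\End_\Hdg(T(X))$ is a totally real cubic field, its only similarities are the non-zero rational numbers. Over $\Qb$, however, isometries already span. This observation removes the restriction on $\psi$:

\begin{thm}[Theorem \ref{thm all}]
\label{intro all}
Theorem \ref{intro similarities} holds for every Hodge morphism $\psi\colon T(X')\to T(X)$.
\end{thm}

When $X=X'$ is a K3 surface, this is contained in \cite[Thm.\ 1.1]{OAI26}, which treats all powers of the surface and relies on Zarhin's description of the Hodge group and on Buskin's theorem. Neither is needed here, and we do not know of an earlier proof of the general statement. Clifford algebra isomorphisms coming from isometries over $\Qb$ were used for motivated classes by Kreutz, Shen, and Vial \cite{KSV}, see also \cite[Sec.\ 3.1]{Var23}. Eigenspace decompositions of $T(X)$ were applied to Kuga--Satake varieties by van Geemen \cite{vG08} and Schlickewei \cite{Sch10}.

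\smallskip
Theorem \ref{intro similarities} is proven in Sections \ref{sec definitions} and \ref{sec traces}, and Theorem \ref{intro all} in Section \ref{sec all}. Section \ref{sec applications} gives consequences for K3 surfaces and for manifolds of generalized Kummer type.

\section{Main definitions}
\label{sec definitions}
Varieties are smooth and projective over $\C$. Cycles and cohomology have rational coefficients.

\begin{defn}
Let $Y$ and $Y'$ be varieties, and let $W\subseteq H^k(Y)$ be a sub-Hodge structure. A linear map $W\to H^l(Y')$ is \textit{algebraic} if it is the restriction of $Z_*$ for a cycle $Z$ of pure codimension on $Y\times Y'$.
\end{defn}

Algebraic maps are closed under linear combinations and composition. Up to a Tate twist, they are Hodge morphisms.

\smallskip
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq 2$, with symplectic form $\omega$ and ample class $h$. We write $q$ for the Beauville--Bogomolov form, and $q(v)$ for $q(v,v)$. In \cite{Var23} the sign of $q$ is reversed before forming Clifford algebras; everything below is valid with either sign. The \textit{transcendental lattice} $T=T(X)$ is defined by the orthogonal decomposition $H^2(X)=T\oplus\NS(X)_\Q$. It is an irreducible Hodge structure with $T^{2,0}=\C\omega$, see \cite[Ch.\ 3]{Huy16}.

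The form $q$ is characterized up to a scalar by the Fujiki relation \cite{Fuj87}: there is $c_X\in\Q^\times$ such that $\int_X\alpha^{2n}=c_X\,q(\alpha)^n$ for all $\alpha\in H^2(X)$. Taking the coefficient of $st$ for $\alpha=h+sv+tw$ gives
\begin{equation}
\label{eq Fujiki}
\int_X w\cup h^{2n-2}\cup v=c\,q(v,w),\qquad v\in T,\ w\in H^2(X),
\end{equation}
with $c=c_X\,q(h)^{n-1}/(2n-1)\neq0$. Objects attached to a second hyperk\"ahler manifold $X'$ will carry a prime.

\begin{defn}
A Hodge isomorphism $\psi\colon T'\to T$ is a \textit{Hodge similarity} of \textit{multiplier} $\lambda\in\Q^\times$ if $q(\psi v,\psi w)=\lambda\, q'(v,w)$ for all $v,w\in T'$.
\end{defn}

Next, let $A$ be an abelian variety and $H\coloneqq H^1(A)$. A non-degenerate Hodge pairing $e\colon H\otimes H\to\Q(-1)$, for example a polarization, gives an identification
\begin{equation}
\label{eq End}
\End_\Q(H)=H\otimes H\subseteq H^2(A^2),\qquad (x\otimes y)(z)=e(y,z)\,x,
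\end{equation}
where $x\otimes y$ stands for the class $p_1^*x\cup p_2^*y$.

\begin{lem}
\label{lem composition}
Let $(A,e)$ and $(A',e')$ be as above, and let $f\colon H'\to H$ and $g\colon H\to H'$ be Hodge morphisms. Then the map $\End_\Q(H')\to\End_\Q(H)$, $a\mapsto fag$, is algebraic.
\begin{proof}
Under \eqref{eq End} this map is $f\otimes g^\dagger$, where $g^\dagger\colon H'\to H$ is the Hodge morphism defined by $e(g^\dagger y,z)=e'(y,gz)$. Every Hodge morphism $H^1(A')\to H^1(A)$ is a rational multiple of the pull-back by a homomorphism $A\to A'$. Hence $f\otimes g^\dagger$ is a rational multiple of the pull-back by a homomorphism $A^2\to A'^2$.
\end{proof}
\end{lem}

Finally, we recall the Kuga--Satake construction \cite{KS67}, see \cite[Ch.\ 4]{Huy16} and \cite[Sec.\ 2.2]{Voi05}. Let $\Cl(T)=\Cl^+(T)\oplus\Cl^-(T)$ be the Clifford algebra, with relations $v^2=q(v)$. The space $H\coloneqq\Cl^+(T)$ has a polarizable Hodge structure of weight one, given by
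\begin{equation}
\label{eq Hodge}
H^{1,0}=\omega\cdot\Cl^-(T_\C),\qquad H^{0,1}=\overline{\omega}\cdot\Cl^-(T_\C).
\end{equation}
These are the eigenspaces of the usual complex structure, which is left multiplication by a real multiple of $\operatorname{Re}\omega\cdot\operatorname{Im}\omega$. Note that right multiplication by any element of $\Cl^+(T)$ is a Hodge endomorphism. The \textit{Kuga--Satake variety} is the abelian variety $A$, unique up to isogeny, with $H^1(A)=H$. Given $v_0\in T$ with $q(v_0)\neq0$, the \textit{Kuga--Satake correspondence} is
\[
\kappa\colon T\longrightarrow\End_\Q(H)\subseteq H^2(A^2),\qquad \kappa(v)(x)\coloneqq v\,x\,v_0.
\]

\begin{conj}[Kuga--Satake Hodge conjecture for $X$]
\label{conj KS}
The map $\kappa$ is algebraic.
\end{conj}

\begin{rmk}
\label{rmk choices}
By Lemma \ref{lem composition}, the conjecture is independent of all choices. To change $A$ or $e$, take $f=g=\mathrm{id}$. To replace $v_0$ by $v_1$, take $g=\mathrm{id}$ and let $f$ be right multiplication by $v_0^{-1}v_1$.

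In \cite[Conj.\ 4.2]{Var23}, the construction is applied to $H^2(X)$ in place of $T$, still with $v_0\in T$. That version implies ours: restrict to $T$, and take for $g$ the inclusion $\Cl^+(T)\subseteq\Cl^+(H^2(X))$ and for $f$ a Hodge retraction of $g$, which exists by polarizability. The same applies to primitive cohomology.
\end{rmk}

\section{Traces and Hodge similarities}
\label{sec traces}
In this section we prove Theorem \ref{intro similarities}. We begin with the map from $A^2$ back to $X$.

\begin{prop}
\label{prop return}
If $\kappa$ is algebraic, then there is an algebraic map $\rho\colon H^2(A^2)\to H^{4n-2}(X)$ such that $\rho(\kappa(v))=h^{2n-2}\cup v$ for all $v\in T$.
\begin{proof}
Put $N\coloneqq\dim A$, and let $\theta$ be any ample class on $A$. By Lemma \ref{lem composition}, we may take $e(x,y)=\int_Ax\cup y\cup\theta^{N-1}$. Let $\tau$ be the involution of $A^2$ which swaps the factors, and put $\Theta\coloneqq p_1^*\theta^{N-1}\cup p_2^*\theta^{N-1}$. Then
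\begin{equation}
\label{eq trace geometric}
\int_{A^2}a\cup\tau^*b\cup\Theta=-\tr(ab),\qquad a,b\in\End_\Q(H).
\end{equation}
Indeed, for $a=x\otimes y$ and $b=x'\otimes y'$, the integral is $e(x,y')\,e(y,x')$, the trace is $e(y',x)\,e(y,x')$, and $e$ is alternating. Moreover,
\begin{equation}
\label{eq trace Clifford}
\tr\bigl(\kappa(w)\kappa(v)\bigr)=2N\,q(v_0)\,q(v,w),\qquad v,w\in T.
\end{equation}
To see this, note that $\kappa(w)\kappa(v)$ is left multiplication by $q(v_0)\,wv$. By bilinearity, we may take $v$ and $w$ in an orthogonal basis of $T$. If $v=w$, the operator is the scalar $q(v_0)q(v)$ on a space of dimension $2N$. If $v\neq w$, it sends each basis monomial of $\Cl^+(T)$ to a multiple of a different one, so its trace is zero.

\smallskip
Now let $Z$ be a cycle inducing $\kappa$, and define the algebraic map
\[
\rho_0\colon H^2(A^2)\to H^{4n-2}(X),\qquad \rho_0(b)\coloneqq{}^tZ_*(\tau^*b\cup\Theta).
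\]
For $v,w\in T$, the projection formula, \eqref{eq trace geometric}, and \eqref{eq trace Clifford} give
\[
\int_Xw\cup\rho_0(\kappa(v))=\int_{A^2}\kappa(w)\cup\tau^*\kappa(v)\cup\Theta=-2N\,q(v_0)\,q(v,w).
\]
The outer terms also agree for $w\in\NS(X)_\Q$: the right one vanishes, and the left one, as a function of $v$, is a Hodge morphism $T\to\Q(-1)$, hence zero. By \eqref{eq Fujiki} and Poincar\'e duality, we can therefore take $\rho\coloneqq-\frac{c}{2N q(v_0)}\,\rho_0$.
\end{proof}
\end{prop}

\begin{thm}
\label{thm similarities}
Suppose that $X$ and $X'$ satisfy the Kuga--Satake Hodge conjecture, and let $\psi\colon T'\to T$ be a Hodge similarity. Then the map $T'\to H^{4n-2}(X)$, $v\mapsto h^{2n-2}\cup\psi(v)$, is algebraic.
\begin{proof}
Let $\lambda$ be the multiplier of $\psi$. The isometry $\psi/\sqrt\lambda\colon T'_\C\to T_\C$ extends to an isomorphism of Clifford algebras. Its even part
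\[
F\colon v_1\cdots v_{2m}\longmapsto\lambda^{-m}\,\psi(v_1)\cdots\psi(v_{2m})
\]
is defined over $\Q$. As $\psi$ sends $\omega'$ to a multiple of $\omega$, formula \eqref{eq Hodge} shows that $F\colon H'\to H$ is a Hodge isomorphism. By Remark \ref{rmk choices}, we may choose $v_0=\psi(v_0')/\lambda$. Then, for $v\in T'$ and $x\in H$,
\[
F\kappa'(v)F^{-1}(x)=\lambda^{-1}\psi(v)\,x\,\psi(v'_0)=\kappa(\psi v)(x).
\]
Since $\kappa'$ is algebraic, so is $\kappa\circ\psi$ by Lemma \ref{lem composition}. Composing it with the map $\rho$ of Proposition \ref{prop return} gives the result.
\end{proof}
\end{thm}

\begin{rmk}
\label{rmk class}
One may also ask that the Hodge class $\gamma\in H^{4n'-2}(X')\otimes H^{4n-2}(X)$ of this map, extended by zero on $\NS(X')_\Q$, be itself the class of a cycle. This follows as well. Insert before $\rho$ the K\"unneth projector onto $H^2(A^2)$, which is a polynomial in the pull-back by multiplication by $2$. The class of the resulting cycle lies in the same K\"unneth component as $\gamma$, and differs from $\gamma$ by a Hodge class which kills $T'$. This difference is a sum of products of Hodge classes in $H^{4n'-2}(X')$ and $H^{4n-2}(X)$. Such classes are algebraic by the hard Lefschetz theorem and the Lefschetz $(1,1)$ theorem.
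\end{rmk}

\section{Extension of scalars and arbitrary Hodge morphisms}
\label{sec all}
In the previous proof, we rescaled $\psi$ to an isometry by extracting a square root. We now do the same for an arbitrary Hodge morphism, one eigenspace at a time. We view $\Qb$ inside $\C$, write $M\coloneqq\Hom_\Hdg(T',T)$, and denote adjoints with respect to $q$ and $q'$ by a star.

\begin{lem}
\label{lem span}
The space $M\otimes\Qb$ is spanned by the bijective isometries $T'_{\Qb}\to T_{\Qb}$ which it contains.
\begin{proof}
Let $0\neq\psi\in M$. As $T$ and $T'$ are irreducible, $\psi$ is bijective, and the self-adjoint Hodge automorphism $a\coloneqq\psi^*\psi$ generates a field. So $a$ is diagonalizable over $\Qb$. Write $a=\sum_i\mu_i^2\,\pi_i$, where $\mu_i\in\Qb^\times$ and the eigenprojectors $\pi_i$ are polynomials in $a$. Put
\[
s\coloneqq\textstyle\sum_i\mu_i^{-1}\pi_i,\qquad u\coloneqq\psi s\in M\otimes\Qb.
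\]
Then $s^*=s$ and $u^*u=sas=\mathrm{id}$, so $u$ is a bijective isometry. Changing the sign of $\mu_i$ gives another one, say $u_i$, and $u-u_i=2\mu_i^{-1}\psi\pi_i$. Hence $\psi=\frac12\sum_i\mu_i(u-u_i)$.
\end{proof}
\end{lem}

\begin{lem}
\label{lem descent}
Let $u\in M\otimes\Qb$ be a bijective isometry. Then the induced isomorphism $F_u$ of even Clifford algebras lies in $\Hom_\Hdg(H',H)\otimes\Qb$.
\begin{proof}
Choose a finite Galois extension $K/\Q$ with $u\in M\otimes K$, and let $\sigma\in\mathrm{Gal}(K/\Q)$. The conjugate $\sigma u$ is again an isometry in $M\otimes K$. Being a linear combination of Hodge morphisms, it sends $\omega'$ to a multiple of $\omega$, and $\overline{\omega'}$ to a multiple of $\overline\omega$. By \eqref{eq Hodge}, the map $\sigma F_u=F_{\sigma u}$ respects the Hodge decompositions.

Write $F_u=\sum_jb_jF_j$, where $(b_j)$ is a basis of $K$ over $\Q$ and $F_j\in\Hom_\Q(H',H)$. We have $\sigma F_u=\sum_j\sigma(b_j)F_j$, and the matrix $(\sigma(b_j))_{\sigma,j}$ is invertible. Each $F_j$ is thus a linear combination of the $\sigma F_u$, and so it is a Hodge morphism.
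\end{proof}
\end{lem}

\begin{thm}
\label{thm all}
Suppose that $X$ and $X'$ satisfy the Kuga--Satake Hodge conjecture, and let $\psi\colon T'\to T$ be any Hodge morphism. Then the map $T'\to H^{4n-2}(X)$, $v\mapsto h^{2n-2}\cup\psi(v)$, is algebraic.
\begin{proof}
Let $\mathcal A$ be the $\Q$-vector space of algebraic maps $T'\to\End_\Q(H)$. By Proposition \ref{prop return}, it suffices to show that $\kappa\circ\psi\in\mathcal A$.

Let $u\in M\otimes\Qb$ be a bijective isometry, and let $R\in\End_\Hdg(H)\otimes\Qb$ be right multiplication by $u(v_0')^{-1}v_0$. For $v\in T'$ and $x\in H$, we have
\[
RF_u\,\kappa'(v)\,F_u^{-1}(x)=R\bigl(u(v)\,x\,u(v_0')\bigr)=\kappa(uv)(x).
\]
By Lemma \ref{lem descent}, applied to $u$ and to $u^{-1}=u^*$, both $RF_u$ and $F_u^{-1}$ are $\Qb$-linear combinations of Hodge morphisms. Lemma \ref{lem composition} then gives $\kappa\circ u\in\mathcal A\otimes\Qb$. By Lemma \ref{lem span}, we get $\kappa\circ\psi\in\mathcal A\otimes\Qb$. As $\kappa\circ\psi$ is defined over $\Q$, it lies in $\mathcal A$.
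\end{proof}
\end{thm}

Remark \ref{rmk class} applies to Theorem \ref{thm all} without change.

\section{Applications}
\label{sec applications}
We conclude with cases in which the factor $h^{2n-2}$ can be removed. One says that $X$ satisfies the \textit{Lefschetz standard conjecture in degree two} if the isomorphism $h^{2n-2}\cup\bullet\colon H^2(X)\to H^{4n-2}(X)$ has an algebraic inverse. Composing with this inverse, we obtain from Theorem \ref{thm all} the following extension of \cite[Cor.\ 4.6]{Var23}:

\begin{cor}
\label{cor Lefschetz}
If the Kuga--Satake Hodge conjecture holds for $X$ and $X'$, and the Lefschetz standard conjecture in degree two holds for $X$, then all Hodge morphisms $T(X')\to T(X)$ are algebraic.\qed
\end{cor}

For two K3 surfaces, distinct or not, Theorem \ref{thm all} accounts for all Hodge classes on the product:

\begin{cor}
If two K3 surfaces $S$ and $S'$ satisfy the Kuga--Satake Hodge conjecture, then the Hodge conjecture holds for $S'\times S$.
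\begin{proof}
By the K\"unneth formula, the Hodge classes on $S'\times S$ are spanned by products of algebraic classes on the factors and by the Hodge classes in $T(S')\otimes T(S)$. The latter correspond to Hodge morphisms $T(S')\to T(S)$. They are algebraic by Theorem \ref{thm all} with $n=1$ and Remark \ref{rmk class}.
\end{proof}
\end{cor}

Every projective manifold of generalized Kummer type satisfies the Kuga--Satake Hodge conjecture, by a theorem of Voisin \cite{Voi22} which builds on work of O'Grady and Markman. It also satisfies the Lefschetz standard conjecture in degree two, by a theorem of Foster \cite{Fos24}. With these two inputs, which are those of \cite[Thm.\ 5.1]{Var23}, Corollary \ref{cor Lefschetz} gives that theorem without its hypothesis that the transcendental lattices are Hodge similar:

\begin{cor}
For any two projective hyperk\"ahler manifolds $X$ and $X'$ of generalized Kummer type, all Hodge morphisms $T(X')\to T(X)$ are algebraic.\qed
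\end{cor}

\end{document}
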